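\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\conngon}{conn.gon}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\nd}{nd}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Sym}{Sym}

\def\bP{{\mathbb P}}
\def\bC{{\mathbb C}}
\def\bQ{{\mathbb Q}}
\def\cO{{\mathcal O}}
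\def\fm{{\mathfrak m}}

\begin{document}

\title[Connecting gonality of symmetric products of curves]{Connecting gonality of symmetric products of curves and correspondences of low degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The connecting gonality of a projective variety is the least gonality of an irreducible curve joining two general points. It is a lower bound for the degree of irrationality.
We prove that for \emph{every} smooth complex curve $C$ of positive genus, the connecting gonality of the symmetric product $C^{(k)}$ is at least $a_k\gon(C)^{k/2}$, where $a_k>0$ depends only on $k$.
The exponent is optimal for all even $k$.
Similarly, the connecting gonality of a product of $n$ arbitrary curves of positive genus is at least the square root of the product of their gonalities, up to a factor depending only on $n$.

The proof has two ingredients: correspondences of low degree to a curve of large gonality have very negative self-intersection, and a moving subvariety with large canonical class lies in a bigger subvariety of small degree.
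\end{abstract}

\maketitle

\section{Introduction}\label{section:intro}

Measures of irrationality extend the gonality of curves to varieties of higher dimension (see \cite{BDELU} and the survey \cite{CM2}).
Products and symmetric products of curves are the simplest varieties built out of curves, and one expects their measures of irrationality to be governed by the gonality of the factors.
In this paper we confirm this expectation for the connecting gonality and the degree of irrationality, with no assumption on the moduli of the curves.

\smallskip
Let $X$ be an irreducible complex projective variety.
Its \emph{degree of irrationality} $\irr(X)$ is the minimal degree of a dominant rational map $X\dashrightarrow \bP^{\dim X}$, and its \emph{connecting gonality} is
\begin{displaymath}
\conngon(X):=\min\left\{d\in \mathbb{N}\left|
\begin{array}{l}
\text{two general points of }X\text{ lie on an}\\ \text{irreducible curve } E\subseteq X \text{ with }\gon(E)\leq d
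\end{array}\right.\right\}.
\end{displaymath}
Using one general point instead of two gives the \emph{covering gonality}.
By pulling back lines one sees that $\conngon(X)\leq \irr(X)$.

Let $C$ be a smooth projective curve of genus $g\geq 1$, and let $C^{(k)}$ be its $k$-fold symmetric product.
A map $C\to\bP^1$ of degree $d$ induces a map $C^{(k)}\to \bP^k$ of degree $d^k$, so that
\begin{equation}\label{eq:upper}
\conngon\big(C^{(k)}\big)\leq \irr\big(C^{(k)}\big)\leq \gon(C)^k.
\end{equation}
The difficulty lies in finding lower bounds.
Bastianelli \cite{B} for $k=2$, and Bastianelli and Picoco \cite{BP1} for $k=3,4$, proved that the covering gonality of $C^{(k)}$ is $\gon(C)$ when $g\geq k+1$, with two possible exceptions.
The paper \cite{BP1} closes with the problem of understanding the two invariants in \eqref{eq:upper}, and explains why the Cayley--Bacharach method breaks down for $\irr(C^{(k)})$ when $k\geq 3$.
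For general curves with $2\leq k\leq 4$ and $g\geq k+4$, it is shown in \cite{BP2} that $\conngon(C^{(k)})>\gon(C)$.
Moreover, $\irr(C^{(k)})\geq k+1$ for $g\geq k$ by \cite{AP}, and $\irr(C^{(2)})\geq g-1$ for very general curves by \cite{B}.
Multiplicative formulas are known for surfaces when the curves are suitably general and their genus is large compared with their gonality: see Chen and Martin \cite{CM1} for $C_1\times C_2$, and Izadi, Martin and Zhang \cite{IMZ} for $C^{(2)}$.

Our main result says that for every curve the exponent in \eqref{eq:upper} is off by a factor of at most two.

\begin{theorem}\label{thm:main}
For any $k\geq 1$ there is a constant $a_k>0$ such that every smooth complex projective curve $C$ of positive genus satisfies
$$
\irr\big(C^{(k)}\big)\geq \conngon\big(C^{(k)}\big)\geq a_k\gon(C)^{k/2}.
$$
On the other hand, for any $d\geq 3$ there is a curve $C$ of gonality $d$ such that $\conngon(C^{(k)})\leq (16d)^{\lceil k/2\rceil}$ for all $k$.
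In particular, the exponent $k/2$ is optimal for the connecting gonality whenever $k$ is even.
\end{theorem}

We deduce this from a finer statement about ordinary products, which also involves the Jacobian $(J(C),\Theta)$. We set
$$
\vartheta(C):=\min\big\{\deg j^*\Theta \ \big|\ j\colon C\to J(C)\text{ non-constant}\big\},
\qquad
\nu(C):=\min\big\{\gon(C),\sqrt{\vartheta(C)}\big\}.
$$
One always has $\nu(C)\geq \sqrt{\gon(C)/2}$, and $\vartheta(C)=g$ if $J(C)$ is simple (cf. Lemma \ref{lem:theta}).

\begin{theorem}\label{thm:product}
Let $C_1,\dots,C_n$ be smooth complex projective curves of positive genus, and let $c_n:=(9n^3\,10^n\,n!)^{-n/2}$.
Let $E\subset C_1\times\dots\times C_n$ be an irreducible curve which passes through a very general point and dominates each factor. Then
$$
\gon(E)\geq c_n\prod_{i=1}^n\nu(C_i)\geq \frac{c_n}{2^{n/2}}\sqrt{\gon(C_1)\cdots\gon(C_n)}.
$$
In particular, the same bounds hold for the connecting gonality and the degree of irrationality of $C_1\times\dots\times C_n$.
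\end{theorem}

For comparison, the lower bound for a product of two arbitrary curves recorded in \cite[Introduction]{CM2} is the larger of the two gonalities.
When the Jacobian is simple and the genus is large, we obtain the exact order of magnitude of both invariants in \eqref{eq:upper}.

\begin{corollary}\label{cor:simple}
If $C$ has genus $g\geq 1$ and $J(C)$ is simple, then
$$
\conngon\big(C^{(k)}\big)\geq \frac{c_k}{k!}\min\big\{\gon(C),\sqrt{g}\big\}^k.
$$
Hence, if moreover $4g\geq \gon(C)^2$, the three terms of \eqref{eq:upper} agree up to a factor depending only on $k$.
\end{corollary}

For a very general curve of genus $g$, the connecting gonality of $C^{(k)}$ thus grows at least like $g^{k/2}$.
Our constants are small, so these results concern the range where $k$ is fixed and the gonality is large.
We discuss what remains open in Remark \ref{rem:open}.

\smallskip
The proof of Theorem \ref{thm:product} does not use the Cayley--Bacharach condition.
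A pencil on $E$ turns it into a curve in $\bP^1\times C_1\times\dots\times C_n$, and we bound from below a weighted multidegree of \emph{all} the subvarieties $Y$ of this product which pass through a very general point and dominate each factor (Theorem \ref{thm:multidegree}).
We argue by induction, forgetting a well chosen factor $C_n$.
A counterexample $Y$ would have small degree over its image $Y'$, so $Y'$ would carry a correspondence of low degree to $C_n$.
This forces the canonical class of $Y'$ to be large, by the following result.

\begin{theorem}\label{thm:corr}
Let $\Sigma$ and $C$ be smooth projective curves, with $C$ of positive genus.
Let $\Gamma\subset \Sigma\times C$ be an integral curve of degree $t\geq 1$ over $\Sigma$ and of degree $e\geq 1$ over $C$.
If $3t\leq \nu(C)$, then
$$
\Gamma^2\leq -\frac{\vartheta(C)}{2t}\,e.
$$
In particular, $\Gamma^2\leq -e\gon(C)/(4t)$ as soon as $18t^2\leq \gon(C)$.
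\end{theorem}

On the other hand, the inductive hypothesis says that $Y'$ lies in no bigger subvariety of much smaller degree.
We show in Theorem \ref{thm:adjunction} that the canonical class of $Y'$ must then be small, and this gives the contradiction.
Theorem \ref{thm:adjunction} holds on any polarized manifold, and it is an analogue of Halphen's principle that a space curve of large genus lies on a surface of low degree.
Its proof borrows several known ideas: differentiation in the parameter direction, from Ein, K\"uchle and Lazarsfeld \cite{EKL} (see also Faltings' product theorem \cite{Fa}); the successive minima of Ambro and Ito \cite{AI}, which we adapt from points to subvarieties and whose gaps are also exploited in \cite{Bal}; and Kawamata's subadjunction \cite{Ka}, in the form given in \cite{FH}.
Log canonical centers were used in a different way to bound the covering gonality by Chen, Church and Zhao \cite{CCZ}.

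\smallskip
The paper is organized as follows.
In Section \ref{section:corr} we prove Theorem \ref{thm:corr}.
In Section \ref{section:mobile} we bound the canonical class of a moving subvariety from above and from below.
In Section \ref{section:conngon} we compare the two bounds and we prove Theorems \ref{thm:main} and \ref{thm:product}.

\subsection*{Notation}
We work over $\bC$. Varieties and subvarieties are integral and projective, unless otherwise stated.
The gonality of a singular curve is that of its normalization.
For a $\bQ$-divisor $L$ and a subvariety $Z$, we write $\deg_L Z:=L^{\dim Z}\cdot Z$.
Pull-backs are often omitted in intersection numbers.
A divisor on a product of two curves has \emph{bidegree} $(a,b)$ if it has degree $a$ over the first factor and degree $b$ over the second.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\medskip
\section{Correspondences of low degree}\label{section:corr}

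In this section $C$ is a smooth curve of genus $g\geq 1$.
We collect some classical facts in \S\ref{sub:prelim}, and we prove Theorem \ref{thm:corr} in \S\ref{sub:proof corr}.

\subsection{Preliminaries}\label{sub:prelim}
We refer to \cite[Chapter 11]{BL} for the following facts.
Let $u\colon C\to J(C)$ be an Abel--Jacobi map.
Up to translation, any morphism $C\to J(C)$ has the form $\alpha\circ u$ with $\alpha\in\End(J(C))$, and
$$
2\deg(\alpha\circ u)^*\Theta=\Tr(\alpha^\dagger\alpha),
$$
where $\dagger$ is the Rosati involution and the trace is taken on $H^1(C,\bQ)$.
A divisor $D$ of bidegree $(a,b)$ on $C\times C$ has fibers $D(p)$ of degree $a$, and it induces an endomorphism $\alpha_D$ sending $p-p'$ to $D(p)-D(p')$. It satisfies
\begin{equation}\label{eq:defect}
2ab-D^2=\Tr(\alpha_D^\dagger\alpha_D)\geq 0.
\end{equation}
The inequality, due to Castelnuovo and Severi, extends to $\bQ$-divisors by homogeneity.

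\begin{lemma}\label{lem:theta}
We have $\gon(C)\leq 2\vartheta(C)$, and hence $\nu(C)\geq\sqrt{\gon(C)/2}$.
If $J(C)$ is simple, then $\vartheta(C)=g$.
\end{lemma}
\begin{proof}
If $j\colon C\to J(C)$ is non-constant, then $j^*(2\Theta)$ is base point free of positive degree. This gives the first assertion.
Taking $j=u$ shows that $\vartheta(C)\leq g$.
If $J(C)$ is simple, any $\alpha\neq 0$ is an isogeny. The $2g$ eigenvalues of $\alpha^\dagger\alpha$ are then positive and their product is an integer, so their sum is at least $2g$.
\end{proof}

\begin{lemma}\label{lem:gap}
Let $D\neq 0$ be an effective divisor of bidegree $(a,b)$ on $C\times C$, all of whose components dominate both factors.
If $a<\gon(C)$, then $2ab-D^2\geq 2\vartheta(C)$.
\end{lemma}
\begin{proof}
The effective divisors $D(p)$ have degree $a<\gon(C)$ and they are not all equal.
So they are not all linearly equivalent. Thus $\alpha_D\neq 0$, and we conclude by \eqref{eq:defect}.
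\end{proof}

\subsection{Proof of Theorem \ref{thm:corr}}\label{sub:proof corr}
Composing $\Gamma$ with its transpose and dividing by $e$, we get an effective $\bQ$-divisor of bidegree $(t,t)$ on $C\times C$.
Lemma \ref{lem:gap} does not apply to it, because its denominators are unbounded.
We therefore apply the lemma to its level sets, much as in the proof of Cheeger's inequality.

\begin{proof}[Proof of Theorem \ref{thm:corr}]
Let $\widetilde\Gamma$ be the normalization of $\Gamma$, with projections $\pi\colon\widetilde\Gamma\to\Sigma$ and $p\colon\widetilde\Gamma\to C$. Consider the finite morphisms of smooth surfaces
$$
\Sigma\times C\xleftarrow{\ \sigma=\pi\times\mathrm{id}\ }\widetilde\Gamma\times C\xrightarrow{\ \rho=p\times\mathrm{id}\ }C\times C,
$$
of degree $t$ and $e$ respectively.
They are branched along fibers of the first projections.
Hence $G:=\sigma^*\Gamma$ is a reduced divisor, of bidegree $(t,te)$.
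Each of its components maps onto $\Gamma$, and so dominates both $\widetilde\Gamma$ and $C$.

Let $T_1,\dots,T_r$ be the components of $\rho(G)$, and let $(a_i,b_i)$ be the bidegree of $T_i$.
Let $G_i$ be the sum of the components of $G$ mapping onto $T_i$, and define $w_i\in\bQ$ by
$$
\rho_*G_i=e\,w_iT_i.
$$
Since $G_i\leq\rho^*T_i$, we have $0<w_i\leq 1$.
The graph of $p$ is a component of $G$, so the diagonal is one of the $T_i$, with weight $1$.
As $\rho_*G$ has bidegree $(te,te)$, we also have
\begin{equation}\label{eq:mass}
\sum_i w_ia_i=\sum_i w_ib_i=t.
\end{equation}
Let us set $\mu:=\max\{0,-\Gamma^2/e\}$ and $w_{ij}:=\min\{w_i,w_j\}$.

\begin{claim}\label{claim:rows}
For any $i$, we have $\sum_{j=1}^r w_{ij}\,T_i\cdot T_j\geq -\mu\,w_ib_i$.
\end{claim}
\begin{proof}[Proof of Claim \ref{claim:rows}]
The divisor $\rho^*T_j$ is reduced, so $\rho^*T_j-G_j$ is effective and has no component in common with $G$.
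Hence, for all $i$ and $j$, possibly equal,
$$
G_i\cdot G_j\leq G_i\cdot\rho^*T_j=e\,w_i\,T_i\cdot T_j.
$$
Exchanging $i$ and $j$, we get $G_i\cdot G_j\leq e\,w_{ij}\,T_i\cdot T_j$.
Now $G_i$ has degree $e\,w_ib_i$ over $C$, so that $\sigma_*G_i=w_ib_i\Gamma$. Therefore
$$
e\sum_j w_{ij}\,T_i\cdot T_j\geq G_i\cdot\sigma^*\Gamma=w_ib_i\,\Gamma^2\geq -e\mu\,w_ib_i,
$$
as claimed.
\end{proof}

For $0<w\leq 1$, consider the non-zero reduced divisor
$$
D_w:=\sum_{w_i\geq w}T_i,
$$
and let $(a(w),b(w))$ be its bidegree.
By \eqref{eq:defect} and \eqref{eq:mass}, the $\bQ$-divisor $R:=\sum_i w_iT_i$ satisfies $R^2\leq 2t^2$.
Using the identity $w_{ij}^2=(w_i+w_j)w_{ij}-w_iw_j$ and Claim \ref{claim:rows}, we obtain
$$
\int_0^1 2w\,D_w^2\,dw=\sum_{i,j}w_{ij}^2\,T_i\cdot T_j
=2\sum_i w_i\sum_j w_{ij}\,T_i\cdot T_j-R^2\geq -2\mu t-2t^2.
$$
Moreover,
$$
\int_0^1 2w\,a(w)b(w)\,dw=\sum_{i,j}w_{ij}^2\,a_ib_j\leq\sum_{i,j}w_iw_j\,a_ib_j=t^2.
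$$
It follows that
\begin{equation}\label{eq:integral}
\int_0^1 2w\big(2a(w)b(w)-D_w^2\big)\,dw\leq 4t^2+2\mu t.
\end{equation}
The integrand is non-negative by \eqref{eq:defect}.
If $w\geq 1/2$, then $a(w)\leq 2t<\gon(C)$ by \eqref{eq:mass}, and Lemma \ref{lem:gap} gives $2a(w)b(w)-D_w^2\geq 2\vartheta(C)$.
Thus the left-hand side of \eqref{eq:integral} is at least $\frac32\vartheta(C)$.
Since $9t^2\leq\vartheta(C)$, we conclude that $2\mu t\geq\vartheta(C)$, which is the first assertion.
The second one follows from Lemma \ref{lem:theta}.
\end{proof}

\begin{remark}
The dependence on $t$ is the right one.
If $\Gamma$ is the transposed graph of a map $f\colon C\to\Sigma$ of degree $t$ onto a curve of genus $h\geq 1$, then $e=1$ and $\Gamma^2=-t(2h-2)$, whereas $\alpha=f^*f_*$ satisfies $\deg(\alpha\circ u)^*\Theta=t^2h$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\medskip
\section{The canonical class of a mobile subvariety}\label{section:mobile}

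In this section we study subvarieties passing through a very general point.
We state an upper bound for their canonical class in \S\ref{sub:mobile} and we prove it in \S\ref{sub:proof adj}.
In \S\ref{sub:lower} we derive a lower bound from Theorem \ref{thm:corr}.

\subsection{Mobile subvarieties}\label{sub:mobile}
Let $M$ be a smooth projective variety of dimension $N\geq 1$, and let $L$ be an ample $\bQ$-divisor on it.
We fix a countable algebraically closed field $F\subset\bC$ over which $M$ and $L$ are defined, and we denote by $M_F$ the chosen model of $M$.

\begin{definition}\label{def:mobile}
A subvariety $Y\subset M$ is \emph{mobile} if it lies in no proper closed subset defined over $F$, that is, if $Y\to M_F$ is dominant.
A point is \emph{very general} if it is mobile.

If $Y$ has dimension $m\geq 1$ and $f\colon W\to Y\subset M$ is its normalization, the \emph{normal degree} of $Y$ is
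$$
\nd_L(Y):=(K_W-f^*K_M)\cdot L^{m-1}.
$$
\end{definition}

A subvariety containing a mobile one is mobile, and so is the image of a mobile subvariety under a dominant morphism defined over $F$.
When $Y$ is smooth, $\nd_L(Y)$ is the degree of its normal bundle.
The main result of this section is the following.

\begin{theorem}\label{thm:adjunction}
Let $Y\subset M$ be a mobile subvariety of positive dimension, and let $\kappa\geq 1$ be a rational number.
Assume that $\deg_LY\leq\kappa\deg_LZ$ for any subvariety $Z$ with $Y\subsetneq Z\subseteq M$.
Then
$$
\nd_L(Y)\leq A_N\,\kappa\,\deg_LY,\qquad\text{where }A_N:=N\cdot 10^N\cdot N!.
$$
\end{theorem}

We use subadjunction in the following form, which is part of \cite[Theorem 1.2]{FH}.

\begin{theorem}[Kawamata, Fujino--Hashizume]\label{thm:FH}
Let $D$ be an effective $\bQ$-divisor on $M$.
Assume that $(M,D)$ is log canonical at the generic point of a subvariety $Y$, and that $Y$ is the center of a divisor of discrepancy $-1$.
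Let $f\colon W\to Y$ be the normalization.
Then $f^*(K_M+D)\sim_{\bQ}K_W+B+P$, where $B$ is effective and $P$ is the push-forward of a nef $\bQ$-divisor on a smooth projective birational model of $W$.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:adjunction}}\label{sub:proof adj}
We want to make $Y$ a log canonical center of a bounded multiple of $L$.
To this end we study the base loci of the sections which vanish to high order along $Y$.

If $Y=M$, then $\nd_L(Y)=0$ and there is nothing to prove. So we assume that $Y$ has dimension $m\geq 1$ and codimension $c\geq 1$.
Throughout, $q$ denotes a positive integer such that $qL$ is integral.

Any derivation $\partial\in\Der_F(\bC)$ extends to a derivation of $\cO_M$ which kills $\cO_{M_F}$.
It also acts on $H^0(M,qL)=H^0(M_F,qL)\otimes_F\bC$ through the second factor, and the two actions agree in any local trivialization defined over $F$.
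A derivation lowers the order of vanishing along any subvariety by at most one.

\begin{lemma}\label{lem:derivations}
Let $Z\subset M$ be a mobile subvariety of codimension $r$, with function field $K$, and let $\fm\subset\cO_{M,Z}$ be the maximal ideal.
There exist $\partial_1,\dots,\partial_r\in\Der_F(\bC)$ and a basis $u_1,\dots,u_r$ of $\fm/\fm^2$ such that, for any $s\geq 0$ and $h\in\fm^s$, the class of $h$ in $\fm^s/\fm^{s+1}=\Sym^s_K(\fm/\fm^2)$ is
$$
\sum_{|I|=s}\frac{1}{I!}\,(\partial^Ih)|_Z\;u^I.
$$
\end{lemma}
\begin{proof}
As we are in characteristic zero, there is an exact sequence
$$
0\longrightarrow\fm/\fm^2\longrightarrow(\Omega_{M_F/F}\otimes K)\oplus(\Omega_{\bC/F}\otimes_{\bC}K)\longrightarrow\Omega_{K/F}\longrightarrow 0,
$$
whose middle term is $\Omega_{M/F}\otimes K$.
Since $Z$ is mobile, $F(M_F)$ is a subfield of $K$, so the first summand injects into $\Omega_{K/F}$.
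Hence $\fm/\fm^2$ projects injectively to the second summand.
Composing with $r$ suitable coordinates with respect to a basis of $\Omega_{\bC/F}$, we find derivations such that $h\mapsto(\partial_1h,\dots,\partial_rh)|_Z$ is an isomorphism $\fm/\fm^2\cong K^r$.
Let $u_1,\dots,u_r$ correspond to the standard basis. The formula then follows from the Leibniz rule.
\end{proof}

For a rational number $\tau>0$, let $\Bs(\tau)\subseteq M$ be the common zero locus of all the sections $\sigma\in H^0(M,qL)$ with $\ord_Y\sigma\geq q\tau$, as $q$ varies.
These closed sets contain $Y$ and increase with $\tau$.
The next lemma is a version of the differentiation lemma of \cite{EKL}.

\begin{lemma}\label{lem:differentiation}
Let $Z$ be a subvariety with $Y\subseteq Z\subseteq\Bs(\tau)$.
Then any non-zero $\sigma\in H^0(M,qL)$ satisfies $\ord_Y\sigma-\ord_Z\sigma<q\tau$.
\end{lemma}
\begin{proof}
The subvariety $Z$ is mobile.
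By Lemma \ref{lem:derivations}, some derivative $\partial^I\sigma\in H^0(M,qL)$ with $|I|=\ord_Z\sigma$ does not vanish on $Z$.
As $Z\subseteq\Bs(\tau)$, we get $q\tau>\ord_Y\partial^I\sigma\geq\ord_Y\sigma-\ord_Z\sigma$.
\end{proof}

Let $\beta(\tau)$ be the least codimension of a subvariety $Z$ with $Y\subseteq Z\subseteq\Bs(\tau)$.
The function $\beta$ is non-increasing.
It equals $c$ for small $\tau$ because $L$ is ample, and it vanishes for large $\tau$ because the multiplicities of the divisors in $|qL|$ are bounded linearly in $q$.
Following \cite{AI}, we set
$$
\varepsilon_j:=\sup\{\tau\mid\beta(\tau)\geq j\},\qquad\text{so that}\quad\infty>\varepsilon_1\geq\dots\geq\varepsilon_c>0.
$$

\begin{lemma}\label{lem:minkowski}
We have $L^N\leq N!\;\varepsilon_1\cdots\varepsilon_c\,\deg_LY$.
\end{lemma}
\begin{proof}
For $j=1,\dots,c$, fix a rational number $\tau_j>\varepsilon_j$ and a subvariety $Z_j$ of codimension at most $j-1$ such that $Y\subset Z_j\subseteq\Bs(\tau_j)$.
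Let $K=\bC(Y)$ and let $\fm\subset\cO_{M,Y}$ be the maximal ideal.
The tangent cone to $Z_j$ at the generic point of $Y$ is a cone of dimension at least $c-j+1$ in the $c$-dimensional normal space.
So we can choose successively $\overline K$-points $z_c,z_{c-1},\dots,z_1$ of these cones which form a basis of the normal space over $\overline K$.
Let $y_1,\dots,y_c$ be the dual coordinates.

Let $\sigma\in H^0(M,qL)$ have order $s$ along $Y$.
After fixing a local trivialization over $F$, its class in $\fm^s/\fm^{s+1}$ is a form $\operatorname{in}(\sigma)$ of degree $s$ in $y_1,\dots,y_c$.
This form has multiplicity at least $\ord_{Z_j}\sigma$ at the point $[z_j]\in\bP^{c-1}_{\overline K}$.
Indeed, let us blow up $\fm$. By semicontinuity, the strict transform of $\{\sigma=0\}$ has at least this multiplicity at every point of the strict transform of $Z_j$, and its restriction to the exceptional divisor is $\{\operatorname{in}(\sigma)=0\}$.
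Therefore the degree of $\operatorname{in}(\sigma)$ in the variable $y_j$ is at most $s-\ord_{Z_j}\sigma$, which is smaller than $q\tau_j$ by Lemma \ref{lem:differentiation}.

Let $V^s\subseteq H^0(M,qL)$ be the space of sections of order at least $s$ along $Y$, and let $r_s$ be the dimension of the $K$-span of its image in $\fm^s/\fm^{s+1}$.
Counting monomials, we have just proved that
$$
\sum_{s\geq 0}r_s\leq\prod_{j=1}^c(q\tau_j+1).
$$
Now apply Lemma \ref{lem:derivations} to $Y$.
We can select $r_s$ multi-indices $I$ of length $s$ such that an element of the above $K$-span is determined by the coefficients of the corresponding monomials $u^I$.
Then $\sigma\mapsto\big((\partial^I\sigma)|_Y\big)_I$ induces a $\bC$-linear injection of $V^s/V^{s+1}$ into $H^0(Y,qL|_Y)^{\oplus r_s}$.
Hence
$$
h^0(M,qL)\leq h^0(Y,qL|_Y)\prod_{j=1}^c(q\tau_j+1).
$$
The assertion follows by letting $q\to\infty$, and then $\tau_j\to\varepsilon_j$.
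\end{proof}

\begin{lemma}\label{lem:bezout}
Let $0\leq i\leq c-1$, and assume that either $i=0$ or $\varepsilon_i>3\varepsilon_{i+1}$.
Then there is a subvariety $Z\supsetneq Y$ of codimension $i$ such that $\varepsilon_1\cdots\varepsilon_i\,\deg_LZ\leq 3^iL^N$.
\end{lemma}
\begin{proof}
If $i=0$, take $Z=M$.
Otherwise, choose a rational number $\tau$ with $\varepsilon_{i+1}<\tau<\varepsilon_i/3$.
Then $\beta(\tau)=i$, so there is a subvariety $Z$ of codimension $i$ with $Y\subsetneq Z\subseteq\Bs(\tau)$.
For $j=1,\dots,i$, fix a rational number $\tau_j$ with $2\varepsilon_j/3<\tau_j<\varepsilon_j$.

We construct effective $\bQ$-cycles $\Lambda_0=M,\Lambda_1,\dots,\Lambda_i$, where $\Lambda_j$ has codimension $j$ and all its components contain $Y$.
Since $\beta(\tau_j)\geq j$, no component of $\Lambda_{j-1}$ lies in $\Bs(\tau_j)$.
So there is an effective $\bQ$-divisor $D_j\sim_{\bQ}L$ with $\mult_YD_j\geq\tau_j$ which contains none of them.
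Let $\Lambda_j$ be obtained from the effective cycle $D_j\cdot\Lambda_{j-1}$ by discarding the components which do not contain $Y$.

As $L$ is ample, $\deg_L\Lambda_i\leq L^N$.
By Lemma \ref{lem:differentiation}, $\mult_ZD_j\geq\tau_j-\tau\geq\varepsilon_j/3$.
The discarded components do not contain $Z$, so $\mult_Z\Lambda_j\geq\mult_ZD_j\cdot\mult_Z\Lambda_{j-1}$ (cf. \cite[Corollary 12.4]{Fu}).
Thus $Z$ appears in $\Lambda_i$ with coefficient at least $3^{-i}\varepsilon_1\cdots\varepsilon_i$, and the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:adjunction}]
Replacing $L$ by $\kappa L$, we may assume that $\kappa=1$.
Let $i\geq 0$ be the least integer such that $\varepsilon_j\leq 3\varepsilon_{j+1}$ for all $i<j<c$.
Then $i\leq c-1$, Lemma \ref{lem:bezout} applies to $i$, and $\varepsilon_j\leq 3^N\varepsilon_c$ for all $j>i$.
If $Z$ is given by that lemma, the hypothesis and Lemma \ref{lem:minkowski} yield
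$$
\deg_LY\leq\deg_LZ\leq 3^NN!\;\varepsilon_{i+1}\cdots\varepsilon_c\,\deg_LY\leq 3^NN!\,\big(3^N\varepsilon_c\big)^{c-i}\deg_LY.
$$
Since $c-i\geq 1$, we deduce that $\varepsilon_c\geq(9^NN!)^{-1}$.

Set $\tau:=(10^NN!)^{-1}$. Then $\tau<\varepsilon_c$, so $Y$ is an irreducible component of $\Bs(\tau)$.
For $q$ sufficiently divisible, the sections of $qL$ of order at least $q\tau$ along $Y$ thus generate an $\fm$-primary ideal $\mathfrak a\subseteq\fm^{q\tau}$ of $\cO_{M,Y}$.
Its log canonical threshold $\ell$ satisfies $\ell\leq c/(q\tau)$.
Let $D$ be $\ell$ times the average of the divisors of sufficiently many general such sections.
By \cite[Proposition 9.2.26]{La}, the pair $(M,D)$ is log canonical but not klt at the generic point of $Y$, and near this point it is klt outside $Y$.
So Theorem \ref{thm:FH} applies, with $D\sim_{\bQ}\ell qL$ and $\ell q\leq N/\tau=A_N$.
Intersecting with $L^{m-1}$, we obtain
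$$
\nd_L(Y)=\ell q\deg_LY-(B+P)\cdot L^{m-1}\leq A_N\deg_LY,
$$
as wanted.
\end{proof}

\subsection{A lower bound}\label{sub:lower}
Let $C$ be a smooth curve of positive genus defined over $F$, and let $x$ be the numerical class of a fiber of $M\times C\to C$.

\begin{proposition}\label{prop:lower}
Let $Y\subset M\times C$ be a mobile subvariety of dimension $m\geq 1$ which dominates $C$.
Assume that $Y$ is generically finite of degree $t$ over its image $Y'\subseteq M$, with $3t\leq\nu(C)$.
Then
$$
\nd_L(Y')\geq\frac{\vartheta(C)}{2t^2}\;\big(x\cdot L^{m-1}\cdot Y\big).
$$
\end{proposition}
\begin{proof}
By homogeneity, we may assume that $L$ is very ample.
Let $f\colon W\to Y'$ be the normalization.
The fibers of $Y\to Y'$ define a rational map $\xi\colon W\dashrightarrow C^{(t)}$.
It is a morphism on a smooth open subset $U\subseteq W$ whose complement has codimension at least $2$.
Let $\Sigma\subset U$ be the smooth projective curve cut out on $W$ by $m-1$ general members of $|L|$, so that $\Sigma=W$ if $m=1$.

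Let $\Gamma\subset\Sigma\times C$ be the pull-back under $\xi$ of the universal divisor.
It is flat of degree $t$ over $\Sigma$, and generically it coincides with the intersection of $Y$ with the same $m-1$ divisors.
By Bertini's theorem \cite[Theorem 3.3.1]{La}, $\Gamma$ is therefore integral.
Its degree over $C$ is $e=x\cdot L^{m-1}\cdot Y$, which is positive as $Y$ dominates $C$.
By Theorem \ref{thm:corr}, we have $\Gamma^2\leq-e\vartheta(C)/(2t)<0$, and it suffices to prove that
\begin{equation}\label{eq:lower}
\nd_L(Y')\geq-\Gamma^2/t.
\end{equation}

If $\pi\colon\Gamma\to\Sigma$ is the projection, then $\xi^*T_{C^{(t)}}|_\Sigma\cong\pi_*\cO_\Gamma(\Gamma)$ (see \cite[Chapter IV, \S2]{ACGH}).
The maximal destabilizing subbundle $\mathcal S$ of this bundle admits a non-zero map $\pi^*\mathcal S\to\cO_\Gamma(\Gamma)$.
As $\mathcal S$ stays semistable on the normalization of $\Gamma$, its slope is at most $\Gamma^2/t$.
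Dualizing, we obtain:
\begin{equation}\label{eq:quotients}
\text{any quotient of }\xi^*\Omega_{C^{(t)}}|_\Sigma\text{ of positive rank has degree at least }-\Gamma^2/t.
\end{equation}

Now consider the exact sequence of locally free sheaves, the first two of infinite rank,
$$
0\longrightarrow\Omega_{\bC/F}\otimes_{\bC}\cO_U\longrightarrow\Omega_{U/F}\longrightarrow\Omega_{U/\bC}\longrightarrow 0.
$$
Since $M$ and $C^{(t)}$ are defined over $F$, both $f^*\Omega_M$ and $\xi^*\Omega_{C^{(t)}}$ map to $\Omega_{U/F}$.
The generic rank of the image of $f^*\Omega_M$ is the transcendence degree over $F$ of the subfield $F(f)\subset\bC(W)$ generated by the coordinates of $f$. This is $N$, as $Y'$ is mobile.
Likewise, the generic rank of the image of $f^*\Omega_M\oplus\xi^*\Omega_{C^{(t)}}$ is the transcendence degree of $F(f,\xi)$.
This is at least $N+1$, because $Y$ is mobile in $M\times C$ and the coordinates of $Y\to C$ are algebraic over $F(\xi)$.

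Let $\mathcal G\subset\Omega_{U/F}|_\Sigma$ be the image of $(f^*\Omega_M\oplus\xi^*\Omega_{C^{(t)}})|_\Sigma$.
By the generality of $\Sigma$, the bundle $f^*\Omega_M|_\Sigma$ injects into $\mathcal G$, and the cokernel is a quotient of $\xi^*\Omega_{C^{(t)}}|_\Sigma$ of positive rank.
So \eqref{eq:quotients} gives
$$
\deg\mathcal G\geq f^*K_M\cdot\Sigma-\Gamma^2/t.
$$
On the other hand, $\mathcal G\to\Omega_{U/\bC}|_\Sigma$ is generically surjective, as $f$ is birational onto its image.
Its kernel is a coherent subsheaf of a trivial bundle, so it has non-positive degree.
Hence $\deg\mathcal G\leq K_W\cdot\Sigma$, and \eqref{eq:lower} follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\medskip
\section{Connecting gonality of products and symmetric products}\label{section:conngon}

In this section we bound the multidegree of mobile subvarieties of a product of curves, and we deduce the results stated in the Introduction.

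\subsection{Multidegrees of mobile subvarieties}
Let $C_0,C_1,\dots,C_n$ be smooth curves, where $C_1,\dots,C_n$ have positive genus.
We fix a countable algebraically closed field $F\subset\bC$ over which they are all defined.
Let $x_i$ be the fiber of $C_0\times\dots\times C_n\to C_i$ over an $F$-point.
For $n\geq 1$ we set
$$
\eta_n:=\big(3n\sqrt{A_n}\big)^{-1}.
$$
These numbers decrease with $n$, they are smaller than $1/3$, and $\eta_n^n=c_n$.

\begin{theorem}\label{thm:multidegree}
Let $\delta_1,\dots,\delta_n$ be rational numbers with $0<\delta_i<\eta_n\nu(C_i)$, and let $H:=\sum_{i=1}^n\delta_ix_i$.
If $Y\subseteq C_0\times\dots\times C_n$ is a mobile subvariety of dimension $m$ which dominates each of the $n+1$ factors, then
$$
\|Y\|:=x_0\cdot H^{m-1}\cdot Y\geq\delta_1\cdots\delta_n.
$$
\end{theorem}
\begin{proof}
We argue by induction on $n$. If $n=0$, then $Y=C_0$ and both sides equal $1$.
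So let $n\geq 1$, and suppose by contradiction that $\|Y\|<\delta_1\cdots\delta_n$.
We note that $\|Y\|>0$, because $H$ is ample on the fibers of $Y\to C_0$.

\smallskip
We first choose the factor to be forgotten.
If $m=1$, we set $\delta_0:=(H\cdot Y)/\|Y\|>0$.
If $m\geq 2$, we take any positive rational number $\delta_0\geq(H^m\cdot Y)/\|Y\|$.
The ample $\bQ$-divisor $L:=\delta_0x_0+H$ satisfies $\deg_LY=m\delta_0\|Y\|+H^m\cdot Y$, so in both cases
\begin{equation}\label{eq:balance}
2\delta_0\|Y\|\leq\deg_LY\leq(m+1)\delta_0\|Y\|.
\end{equation}
As $x_0\cdot L^{m-1}\cdot Y=\|Y\|$, the first inequality gives $H\cdot L^{m-1}\cdot Y\geq\frac12\deg_LY$.
After reordering $C_1,\dots,C_n$, we may thus assume that
\begin{equation}\label{eq:heavy}
\delta_n\,x_n\cdot L^{m-1}\cdot Y\geq\frac{\deg_LY}{2n}.
\end{equation}
Let $M':=C_0\times\dots\times C_{n-1}$, with the ample $\bQ$-divisor $L':=\sum_{i=0}^{n-1}\delta_ix_i$, and let $Y'\subseteq M'$ be the image of $Y$.
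We put $\Pi:=\delta_1\cdots\delta_{n-1}$, and we define $\|\cdot\|$ on $M'$ by the weights $\delta_1,\dots,\delta_{n-1}$.
Any subvariety $Z$ with $Y'\subseteq Z\subseteq M'$ is mobile and dominates each factor. So by induction
\begin{equation}\label{eq:induction}
\|Z\|\geq\Pi\qquad\text{and hence}\qquad\deg_{L'}Z\geq\delta_0\|Z\|\geq\delta_0\Pi.
\end{equation}
We distinguish two cases.

\medskip
\underline{Case A}: suppose that $\dim Y'=m-1$.
Then $m\geq 2$ and $Y=Y'\times C_n$. Thus $\|Y\|=(m-1)\delta_n\|Y'\|\geq\delta_n\Pi$, a contradiction.

\medskip
\underline{Case B}: suppose that $Y\to Y'$ is generically finite, of degree $t$. In particular, $m\leq n$.
We have $t\,\Pi\leq t\|Y'\|\leq\|Y\|<\delta_n\Pi$, so that
$$
t<\delta_n<\nu(C_n)/3.
$$
Let $\kappa:=(n+1)\delta_n/t>1$. By \eqref{eq:balance},
$$
\deg_{L'}Y'\leq\frac{\deg_LY}{t}\leq\frac{(n+1)\delta_0\|Y\|}{t}<\kappa\,\delta_0\Pi.
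$$
In view of \eqref{eq:induction}, the subvariety $Y'\subseteq M'$ satisfies the hypothesis of Theorem \ref{thm:adjunction}. Therefore
\begin{equation}\label{eq:above}
\nd_{L'}(Y')\leq\frac{(n+1)A_n\delta_n}{t}\,\deg_{L'}Y'.
\end{equation}
On the other hand, $x_n^2$ is numerically trivial, so \eqref{eq:heavy} gives
$$
x_n\cdot(L')^{m-1}\cdot Y=x_n\cdot L^{m-1}\cdot Y\geq\frac{t\deg_{L'}Y'}{2n\delta_n}.
$$
Then Proposition \ref{prop:lower} yields
\begin{equation}\label{eq:below}
\nd_{L'}(Y')\geq\frac{\vartheta(C_n)}{4n\delta_n\,t}\,\deg_{L'}Y'.
\end{equation}
The degree $t$ cancels when we compare \eqref{eq:above} and \eqref{eq:below}, and we are left with
$$
\vartheta(C_n)\leq 4n(n+1)A_n\delta_n^2<9n^2A_n\eta_n^2\,\nu(C_n)^2=\nu(C_n)^2.
$$
This contradicts the definition of $\nu(C_n)$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:product}}
We start with products.

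\begin{proof}[Proof of Theorem \ref{thm:product}]
Let $y\in E$ be a very general point of $C_1\times\dots\times C_n$, and let $\widetilde y$ be a point over $y$ on the normalization $\widetilde E$.
Let $\varphi\colon\widetilde E\to\bP^1$ be a morphism of degree $\gon(E)$.
After composing with an automorphism of $\bP^1$, we may assume that $\varphi(\widetilde y)$ is transcendental over the countable field $F(y)$.
Then the image $Y$ of $\widetilde E$ in $\bP^1\times C_1\times\dots\times C_n$ is mobile, and it dominates each factor.
Theorem \ref{thm:multidegree}, with $C_0=\bP^1$ and $m=1$, gives
$$
\gon(E)\geq x_0\cdot Y\geq\delta_1\cdots\delta_n.
$$
Letting $\delta_i$ tend to $\eta_n\nu(C_i)$ we obtain the first inequality, and the second one follows from Lemma \ref{lem:theta}.
For the last assertion, note that a curve through two general points dominates each factor, and that one of the two points can be taken very general.
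\end{proof}

Turning to symmetric products, we obtain a bound for any curve through a very general point, in terms of the number of points which actually move.

\begin{theorem}\label{thm:moving}
Let $C$ be a smooth curve of positive genus, and let $E\subset C^{(k)}$ be an irreducible curve through a very general point.
If the divisors parameterized by $E$ have exactly $k-r$ points in common, then
$$
\gon(E)\geq\frac{c_r}{r!}\,\nu(C)^r.
$$
\end{theorem}
\begin{proof}
Let $p_1+\dots+p_k\in E$ be a very general point of $C^{(k)}$.
The $p_i$ are distinct, and we may assume that the common points are $p_{r+1},\dots,p_k$.
Subtracting them, we identify $E$ with a curve in $C^{(r)}$ whose divisors have no common point.
Let $E'\subset C^r$ be a component of its preimage through the very general point $(p_1,\dots,p_r)$.
No coordinate is constant on $E'$, and $E'\to E$ has degree at most $r!$.
Hence Theorem \ref{thm:product} gives $r!\gon(E)\geq\gon(E')\geq c_r\nu(C)^r$.
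\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:simple}]
Two general divisors of degree $k$ have disjoint supports. So Theorem \ref{thm:moving} applies with $r=k$ to the curves joining them, and
$$
\conngon\big(C^{(k)}\big)\geq\frac{c_k}{k!}\,\nu(C)^k.
$$
By Lemma \ref{lem:theta}, this proves Corollary \ref{cor:simple} and the lower bound of Theorem \ref{thm:main}, with $a_k:=c_k/(2^{k/2}k!)$.

It remains to construct the examples.
Given $d\geq 3$, let $g:=2d-2$ and let $S$ be a very general abelian surface with a polarization of type $(1,g-1)$.
A general curve $C$ in the corresponding linear system is smooth of genus $g$. It is Brill--Noether general by \cite{KLM}, so $\gon(C)=\left\lfloor\frac{g+3}{2}\right\rfloor=d$.
The sum map $C\times C\to S$ has degree equal to the self-intersection $2g-2$ of $C$, and $\irr(S)\leq 4$ by \cite{Ch}.
Thus $\irr(C\times C)\leq 8(g-1)\leq 16d$. Grouping the factors in pairs, we get
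\begin{equation}\label{eq:example}
\irr\big(C^k\big)\leq(16d)^{\lceil k/2\rceil}.
\end{equation}
Finally, a curve has gonality at least that of any curve it dominates, so the connecting gonality does not increase under dominant maps.
Hence $\conngon(C^{(k)})\leq\conngon(C^k)\leq\irr(C^k)$, which concludes the proof.
\end{proof}

\begin{remark}
By \eqref{eq:example}, the square root in Theorem \ref{thm:product} is optimal for even $n$, also for the degree of irrationality.
Moreover, the last argument of the proof shows that our lower bounds hold for $\irr(X)$ whenever $X$ admits a dominant rational map to $C^{(k)}$, respectively to $C_1\times\dots\times C_n$.
In particular, they persist after taking products with projective spaces.
\end{remark}

\begin{remark}\label{rem:open}
For odd $k\geq 3$, the best exponent in Theorem \ref{thm:main} lies between $k/2$ and $(k+1)/2$, and we do not know its value.
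For a very general curve of genus $g$, we obtain that $\conngon(C^{(k)})$ lies between constant multiples of $g^{k/2}$ and $g^k$.
Since the curves in \eqref{eq:example} are Brill--Noether general, closing this gap requires more than the non-existence of special linear series on $C$.

Finally, we do not settle the question, raised in \cite{BP1}, of whether the covering gonality of $C^{(k)}$ equals $\gon(C)$ for all $k\leq g-1$.
Theorem \ref{thm:moving} does show that, for any curve whose gonality is large with respect to $k$, a general member of a covering family of minimal gonality lies in a surface of the form $p_1+\dots+p_{k-2}+C^{(2)}$.
For general curves and $k\leq 4$, such families are classified in \cite{BP2}.
\end{remark}

\end{document}
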